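# Blobbed topological recursion on arbitrary local spectral curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borot and Shadrin proved that, for spectral curves with simple regular ramification, the solutions of the abstract loop equations are freely parametrised by their purely holomorphic parts. We determine exactly which local spectral curves have this property, allowing any ramification, any meromorphic $\omega_{0,1}$, and any number of branches over a point. The criterion is a finite check on Laurent coefficients. When it fails, the loop equations have no solution at all. The classification contains an infinite family of ramification points that violate the known admissibility condition $r\equiv\pm1 \pmod s$. When $y$ is holomorphic, the criterion says that the plane curve has at worst ordinary nodes.

## 1. Introduction

Say that a ramification point has type $(r,s)$ if $x=z^r$ and, up to a form pulled back by $x$, $\omega_{0,1}\sim c\,z^s\,dz/z$ with $r\nmid s$.

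### Previous results

- Borot and Shadrin [BS, Theorem 2.2] treated type $(2,3)$ with $y=\omega_{0,1}/dx$ holomorphic. They showed that solutions of the abstract loop equations of [BEO] correspond bijectively to their purely holomorphic parts, the *blobs*.
- The recursion of [EO] was extended to higher ramification in [BHLMR, BE]. For coprime $r,s$ with $1\le s\le r+1$, Borot, Bouchard, Chidambaram, Creutzig and Noshchenko [BBCCN] proved that it gives symmetric forms if and only if $r\equiv\pm1\pmod s$. This notion of admissibility was slightly widened in [BBCKS], still with $r,s$ coprime.
- Borot, Bouchard and Datta [BBD, Theorem 5.15] extended the Borot–Shadrin theorem to all curves admissible in the sense of [BBCCN]. This is the strongest version I know. They reach further curves by passing to different, "coloured" loop equations. Here the equations are kept unchanged.
- Borot, Kramer and Schüler [BKS] studied several branches over one point, under coprimality and genericity assumptions on leading terms. They found necessary and sufficient conditions for symmetry in genus $0$, and more restrictive sufficient conditions in all genera.

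### What is new

Theorem 1 gives a necessary and sufficient condition for the Borot–Shadrin theorem to hold on an arbitrary local curve. To my knowledge, the following are new.

1. The classification has no coprimality or genericity assumption. Outside it there is no solution, whatever $\omega_{0,2}$ and the blobs may be.
2. Coprimality is not necessary. For all $m,s\ge2$ and $c\neq0$, the Bouchard–Eynard recursion is symmetric and the Borot–Shadrin theorem holds on
$$x=z^{ms},\qquad \omega_{0,1}=(z^s+c\,z^{s+1}+\cdots)\frac{dz}{z}.$$
3. For any number of branches, symmetry of $\omega_{0,3}$ and $\omega_{0,4}$ implies symmetry in all genera.
4. For holomorphic $y$, the loop equations are solvable exactly on nodal curves (Corollary 2).

As in [BS], genera are integers and correlators have no residues. I do not treat the half-integer genus extensions in [BKS, BBD].

The only result on topological recursion used in the proofs is the symmetry of the original Eynard–Orantin recursion. Several ideas are borrowed. Writing loop equations as differential operators follows [KS, BBCCN]. Inserting blobs by a graph sum follows [BS]; see also [ABDKS, BBD]. Passing to limits through a contour integral follows [BE, BBCKS], where [BBCKS] also studies deformations of the coprime $(r,s)$-curves. Here the limit is used to prove existence.

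## 2. Statement

### Curves and correlators

Let $V$ be a finite disjoint union of discs, each with a centred coordinate $x$. A *local curve* $C=(\Sigma,x,\omega)$ consists of:

- a finite union $\Sigma=\bigsqcup_\mu D_\mu$ of discs with centres $p_\mu$ and coordinates $z$, where $x=z^{r_\mu}$ maps $D_\mu$ onto one disc of $V$ and $r_\mu\ge1$;
- a meromorphic $1$-form $\omega=\omega_{0,1}$, holomorphic off $P=\{p_\mu\}$, such that $\omega/dx$ separates the points of each fibre off $P$.

After shrinking $V$, the last condition only says that no two sheets carry the same function $\omega/dx$. Without it the recursion kernel is undefined.

Write $\mu\sim\nu$ if $\mu\ne\nu$ and $D_\mu,D_\nu$ lie over the same disc. Call $C$ *unibranch* if this never happens. Treating each ramification point separately, as in [BS, BBCCN], is the unibranch case.

Let $B_0=dz\,dw/(z-w)^2$ on each $D_\mu^2$, and $B_0=0$ on $D_\mu\times D_\nu$ for $\mu\neq\nu$. A *family of correlators* consists of:

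- a symmetric bidifferential $\omega_{0,2}=B$ with $B-B_0$ holomorphic;
- for each *stable* $(g,n)$, meaning $n\geq 1$ and $2g-2+n>0$, a symmetric $n$-differential $\omega_{g,n}$ on $\Sigma^n$. It must become holomorphic after multiplication by a power of $z_1\cdots z_n$, and have zero residues in each variable.

As in [BS], put
$$\langle\lambda,\phi\rangle=\sum_\mu\operatorname*{Res}_{z=p_\mu}\lambda(z)\int_{p_\mu}^z\phi,\qquad \mathcal P\lambda(w)=\langle\lambda,B(\cdot,w)\rangle,\qquad \mathcal H=1-\mathcal P .$$
Then $\mathcal P\lambda=0$ if and only if $\lambda$ has at most simple poles on $P$. If $\lambda$ is residue-free, $\mathcal H\lambda$ is holomorphic. The *blobs* are the forms $\mathcal H^{\otimes n}\omega_{g,n}$.

### Loop equations

For a nonempty subset $Z$ of a fibre and $w=(w_1,\dots,w_n)$, set
$$W_g(Z;w)=\sum\prod_i\omega_{g_i,|Z_i|+|N_i|}(Z_i,w_{N_i}).$$
The sum runs over set partitions $\{Z_i\}$ of $Z$, decompositions $\{1,\dots,n\}=\bigsqcup_i N_i$ into possibly empty sets, and genera with $\sum_i(g_i+|Z_i|-1)=g$. Factors $\omega_{0,1}$ are excluded. Define the $1$-form in $z$
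$$M_{g,n+1}(z;w)=\sum_{Z\ni z}\frac{W_g(Z;w)}{\prod_{z'\in Z\setminus\{z\}}(\omega(z')-\omega(z))}=\omega_{g,n+1}(z,w)+R_{g,n+1}(z;w),\tag{1}$$
where $Z$ runs over subsets of the fibre through $z$. The remainder $R_{g,n+1}$ collects the terms with $|Z|\geq 2$. It involves only correlators with smaller $2g-2+n$.

A family is a *solution of the loop equations* if every $M_{g,n+1}(\cdot\,;w)$ has at most simple poles on $P$, for $w_i\notin P$ (compare the master loop equations of [BKS]). The solution is *strict* if these forms are holomorphic on $P$. The *topological recursion* of [EO, BE, BKS] is
$$\omega_{g,n+1}(\cdot,w)=-\mathcal P R_{g,n+1}(\cdot\,;w).\tag{2}$$

We check that these are the usual loop equations. For a fibre $\mathfrak f$, partial fractions in an indeterminate $Y$ give
$$\sum_{\emptyset\ne Z\subseteq\mathfrak f}\frac{W_g(Z;w)}{\prod_{z\in Z}(\omega(z)-Y)}=\sum_{z\in\mathfrak f}\frac{M_{g,n+1}(z;w)}{\omega(z)-Y}.\tag{3}$$
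Letting $Y\to\infty$ shows that $M_{g,n+1}$ and $\omega_{g,n+1}$ have the same sum over $\mathfrak f$. On a unibranch curve they therefore have the same residues. So **on a unibranch curve every solution is strict**, and the strict equations themselves force the correlators to be residue-free.

In the setting of [BS], with involution $\sigma$, the linear and quadratic loop expressions are $M(z)+M(\sigma z)$ and $\omega(\sigma z)M(z)+\omega(z)M(\sigma z)$. Since $\omega(z)-\omega(\sigma z)$ has exactly a double zero, their equations say precisely that $M$ is holomorphic.

On a single disc of degree $r$, let $E^{(i)}$ be $\sum_{|Z|=i}W_g(Z;w)$ with factors $\omega_{0,1}$ now allowed. Then (3) gives
$$M(z)\prod_{z'\ne z}(\omega(z')-\omega(z))=\sum_{i=1}^r(-\omega(z))^{r-i}E^{(i)}.$$
If $\omega\sim c\,z^s dz/z$ with $\gcd(r,s)=1$, the terms on the right have distinct orders modulo $r$. Hence $M$ is holomorphic if and only if $E^{(i)}=O(x^{\lfloor s(i-1)/r\rfloor+1})(dx/x)^i$ for all $i$. These are the higher abstract loop equations of [BBCCN].

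### The criterion

On one disc write $x=z^r$ and $\omega=\sum_k c_kz^k\,dz/z$. Put
$$q=\gcd\big(\{r\}\cup\{k<0:c_k\ne0\}\big).$$
Thus $q=r$ when $\omega$ has at most a simple pole. If $q\ge2$, put
$$s=\min\{k: c_k\neq0,\ q\nmid k\}.$$
This exists because $\omega/dx$ separates sheets, and $s\ge1$. Call the disc **good** if one of the following holds:

- **(G0)** $q=1$;
- **(G1)** $q\ge2$ and $q\equiv\pm1\pmod s$;
- **(G2)** $q\ge2$, $s\ge2$, $s\mid q$ and $c_{s+1}\ne0$.

For $\mu\sim\nu$ and a holomorphic $1$-form $\alpha$ on $D_\nu$, define a meromorphic function on $D_\mu$ by
$$K_{\mu\nu}\alpha(z)=\sum_{z'\in D_\nu,\ x(z')=x(z)}\frac{\alpha(z')}{\omega(z')-\omega(z)}.$$
Let $\iota_{\mu\nu}\ge0$ be the largest pole order at $p_\mu$ among these functions. Since $K_{\mu\nu}$ is linear over functions of $x$, it suffices to test $\alpha=z^{k-1}dz$ for $1\le k\le r_\nu$.

**Theorem 1.** *For every local curve the following are equivalent.*

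*(a) The loop equations have a solution for some $B$.*

*(b) For every $B$, the map $(\omega_{g,n})\mapsto(\mathcal H^{\otimes n}\omega_{g,n})$ is a bijection from the solutions with $\omega_{0,2}=B$ onto $\prod_{2g-2+n>0}H^0(\Sigma^n,K_\Sigma^{\boxtimes n})^{\mathfrak S_n}$.*

*(c) For every $B$, recursion (2) produces symmetric forms.*

*(d) For $B=B_0$, recursion (2) produces symmetric $\omega_{0,3}$ and $\omega_{0,4}$.*

*(e) Every disc is good, and $\sum_{\nu\sim\mu}\iota_{\mu\nu}\le1$ for every $\mu$.*

*Suppose these hold. If all $\iota_{\mu\nu}$ vanish, every solution is strict. Otherwise none is.*

Proposition 3 below gives all solutions explicitly as graph sums.

**Corollary 2.** *Let $\omega=y\,dx$ with $y$ holomorphic. The loop equations are solvable if and only if the image of $(x,y):\Sigma\to V\times\mathbb C$ has at worst ordinary nodes. They have a strict solution if and only if it is smooth.*

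**Example.** The first case of (G2) is $x=z^4$, $\omega=(z^2+cz^3)\,dz/z$ with $c\neq 0$. For $B=B_0$, recursion (2) gives
$$\omega_{0,3}=-\frac1c\prod_{i=1}^3\frac{dz_i}{z_i^2},\qquad \omega_{1,1}=\Big(-\frac1{8cz^4}-\frac1{2z^3}+\frac{c}{4z^2}\Big)dz .$$
The subleading coefficient $c$ appears in denominators, so this family cannot be detected from the leading term of $\omega$.

## 3. Reduction to a single solution

For $a=(\mu,k)$ with $k\ge1$, let $\xi^a=z^{k-1}dz$ and $\xi_a=kz^{-k-1}dz$ on $D_\mu$, both zero on the other discs. Then
$$\langle\xi_a,\xi^b\rangle=\delta_a^b,\qquad B_0(z,w)=\sum_a\xi^a(z)\xi_a(w)\quad(|z|<|w|).$$
A solution is *basic* if $B=B_0$ and each stable correlator is a finite sum of products of the $\xi_a$. Existence of a basic solution depends only on the germ of $C$ along $P$, so we may shrink discs freely.

**Proposition 3.** *If the loop equations have a solution for some $B$, they have a basic solution. Conversely, let $\omega^0$ be a basic solution and let $B$ be arbitrary. Put $\phi_{0,2}=B-B_0$.*

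*(i) The solutions with $\omega_{0,2}=B$ correspond bijectively to sequences of symmetric holomorphic forms $\phi_{g,n}$, with $(g,n)$ stable, through*
$$\omega_{g,n}=\sum_\Gamma\frac{\operatorname{weight}(\Gamma)}{|\operatorname{Aut}\Gamma|}.\tag{4}$$
*Here $\Gamma$ is a connected bipartite graph with $n$ labelled leaves. Vertices of one kind carry stable forms $\omega^0_{g_v,n_v}$. Vertices of the other kind carry forms $\phi_{g_v,n_v}$, including $\phi_{0,2}$. Edges are evaluated by $\langle\cdot,\cdot\rangle$, and $b_1(\Gamma)+\sum_v g_v=g$.*

*(ii) Each of these solutions is strict if and only if $\omega^0$ is.*

*(iii) Statements (b) and (c) of Theorem 1 hold. The output of (2) is a solution, and its stable correlators are finite sums of products of the forms $\mathcal P\xi_a$.*

**Proof.** *Step 1: generating series.* Expand a symmetric residue-free form $\lambda$ in products of the $\xi_a$ and $\xi^a$. Let $[\lambda]$ be the result of replacing these by commuting variables $t_a$ and $\bar t_a$ respectively. It determines $\lambda$. Encode a family of correlators by
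$$F=\frac{[B-B_0]}{2\hbar}+\sum_{2g-2+n>0}\frac{\hbar^{g-1}}{n!}[\omega_{g,n}].$$

To define $e^F$, give $t_a,\bar t_a,\hbar$ the degrees $3,5,8$. Let $\mathcal R_d$ consist of finite sums of degree-$d$ terms of the form
$$\hbar^j\cdot(\text{monomial in }t)\cdot(\text{homogeneous formal series in }\bar t),\qquad j\in\mathbb Z.$$
Every term of $F$ has positive degree, and finitely many $(g,n)$ contribute to each degree. So $e^F$ lies in the ring $\mathcal R=\prod_{d\ge0}\mathcal R_d$. The operator
$$\Delta=\hbar\sum_a\partial_{t_a}\partial_{\bar t_a}$$
preserves each $\mathcal R_d$ and is locally nilpotent there. Hence $e^{\pm\Delta}$ are mutually inverse operators on $\mathcal R$.

By Wick's theorem, $\log(e^{\pm\Delta}e^F)$ is a sum over connected graphs whose vertices carry $B-B_0$ or stable correlators. An edge extracts the coefficient of $\xi_a$ at one end and that of $\xi^a$ at the other, and sums over $a$ with sign $\pm$. This sum is finite because pole orders are bounded.

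Since $B-B_0$ is holomorphic, every edge meets a stable vertex. Moreover $2g-2+n=\sum_v(2g_v-2+n_v)$. So there are finitely many graphs of each type $(g,n)$, and graphs with an edge have $2g-2+n>0$. It follows that, up to an invertible factor depending only on $\hbar$,
$$e^{\pm\Delta}e^F=e^{F^\pm},$$
where $F^\pm$ encodes another family with the same $B$. The maps $F\mapsto F^\pm$ are mutually inverse.

*Step 2: the equations as differential operators.* Put
$$J(z)=\sum_a\big(\xi^a(z)\,t_a+\xi_a(z)\,\hbar\partial_{t_a}\big).$$
Define $\widehat W(Z)$ as a sum over partial matchings of $Z$. Each matched pair contributes $\hbar B_0(z',z'')$, each unmatched point contributes $J(z')$, and derivatives are placed on the right. Define $\widehat M(z)$ by (1) with $\widehat W$ in place of $W_g$.

Expand on $D_\mu$, writing the other points of the fibre as Puiseux monomials in $z$. Let $L_{\mu,k}$ be the coefficient of $z^{-k-1}dz$ in $\widehat M(z)$. It acts on $\mathcal R$, since it raises degree and each element of $\mathcal R_d$ involves finitely many $t_a$. It involves neither $\bar t$ nor $\partial_{\bar t}$. We claim that
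$$\mathbf M(z):=\sum_{g,n}\frac{\hbar^g}{n!}[M_{g,n+1}(z;\cdot)]=e^{-F}e^{\Delta}\,\widehat M(z)\,e^{-\Delta}e^F.\tag{5}$$

Indeed, conjugation by $e^\Delta$ replaces $t_a$ by $t_a+\hbar\partial_{\bar t_a}$. It therefore replaces $J(z)$ by
$$\sum_a\xi^a(z)t_a+\hbar\nabla(z),\qquad \nabla(z)=\sum_a\big(\xi_a(z)\partial_{t_a}+\xi^a(z)\partial_{\bar t_a}\big).$$
Applied to $F$, the operator $\nabla(z)$ sets one argument of a correlator equal to $z$. By the Leibniz rule, $e^{-F}\prod_{z'\in Z}\hbar\nabla(z')\,e^F$ is the sum over set partitions defining $\sum\hbar^g[W_g(Z;\cdot)]/n!$, with $B-B_0$ in place of $B$. The matched pairs restore the missing terms $B_0(z',z'')$. The factors $\sum_a\xi^a(z')t_a=[B_0(z',\cdot)]$ restore the terms $B_0(z',w_i)$. This proves (5).

Thus, with $G=F^-$, the loop equations are equivalent to
$$L_{\mu,k}\,e^G=0\qquad\text{for all }\mu\text{ and all }k\ge1.\tag{6}$$
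Strictness adds the equations with $k=0$.

*Step 3: separation of variables.* Write $G=\sum_{\chi\geq 0}G_\chi$ according to $\chi=2g-2+n$. This is the grading by weight in which $t,\bar t$ have weight $1$ and $\hbar$ has weight $2$. The term $G_0$ is independent of $t$, and $\widehat W(Z)$ has weight $|Z|$. So the weight $\chi+1$ part of $e^{-G}L_{\mu,k}e^G$ is
$$k\hbar\,\partial_{t_{\mu,k}}G_\chi+\big(\text{an expression in }\hbar,\ t\text{ and }t\text{-derivatives of }G_{\chi'},\ \chi'<\chi\big).$$
By induction, (6) determines all the derivatives $\partial_{t_a}G$ uniquely.

If $G$ satisfies (6), so does $F^0(t):=G(t,0)$. Therefore $G=F^0(t)+\Phi(\bar t)$ for some $\Phi$. Since $\Delta e^{F^0}=0$, the series $F^0$ encodes a basic solution, which is unique.

Conversely, given the basic solution $F^0$, any $\Phi(\bar t)$ gives a solution $F^0+\Phi$ of (6). Whether the equations with $k=0$ hold does not depend on $\Phi$. Writing $\Phi=\sum\hbar^{g-1}[\phi_{g,n}]/n!$, the Wick expansion of $(F^0+\Phi)^+$ is (4). This proves the first assertion, (i) and (ii).

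*Step 4: proof of (iii).* Apart from the single vertex $\phi_{g,n}$, every graph in (4) contains an $\omega^0$-vertex. Hence
$$\mathcal H^{\otimes n}\omega_{g,n}=\phi_{g,n}+\psi_{g,n},$$
where $\psi_{g,n}$ is symmetric, holomorphic, and depends only on the $\phi_{g',n'}$ with $2g'+n'<2g+n$. This triangular system is uniquely solvable, which proves (b).

Now take all stable $\phi_{g,n}$ to be zero. In (4), each leaf is attached to an $\omega^0$-vertex, either directly or through one $\phi_{0,2}$-vertex. Summing the two possibilities replaces $\xi_a(w)$ by
$$\xi_a(w)+\langle\xi_a,\phi_{0,2}(\cdot,w)\rangle=\mathcal P\xi_a(w).$$
So this solution is fixed by $\mathcal P$ in each variable, and $\mathcal PM=0$ becomes (2). It is therefore the output of the recursion, which proves (c). ∎

## 4. Combining discs

Call a disc *solvable* if it has a basic solution when taken alone as a local curve. That solution is strict, because a single disc is unibranch.

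**Lemma 4.** *Suppose every disc of $C$ is solvable. If $\sum_{\nu\sim\mu}\iota_{\mu\nu}\le1$ for all $\mu$, then $C$ has a basic solution. If all $\iota_{\mu\nu}=0$, this solution is strict.*

**Proof.** Let $F^\mu$ encode the basic solution on $D_\mu$, and let $\mathbf M^\mu$ be its series (5). The coefficient of each monomial in $\hbar,t$ in $\mathbf M^\mu$ is a holomorphic form on $D_\mu$.

Consider the family encoded by $F=\sum_\mu F^\mu$. Different discs use different variables, and $B_0$ vanishes between them. So $e^{-F}\widehat W(Z)e^F$ is the product of the corresponding series for the sets $Z\cap D_\nu$, with the empty set contributing $1$. Apply (3) on each $D_\nu$ with $Y=\omega(z)$. For $z\in D_\mu$ this gives
$$\mathbf M(z)=\mathbf M^\mu(z)\prod_{\nu\sim\mu}\big(1+K_{\mu\nu}\mathbf M^\nu(z)\big).$$
Every coefficient on the right has a pole of order at most $\sum_{\nu\sim\mu}\iota_{\mu\nu}$. ∎

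We will use the following observation twice:
$$\omega=y\,dx,\quad y\text{ holomorphic at }p_\mu\text{ and }p_\nu,\quad y(p_\mu)\ne y(p_\nu)\quad\Longrightarrow\quad\iota_{\mu\nu}=0.\tag{7}$$
Indeed, the trace of a holomorphic form along $x$ is holomorphic. So $\sum_{z'}\alpha(z')/((y(z')-Y)\,dx)$ is holomorphic in $(x,Y)$ near $(0,y(p_\mu))$.

## 5. Good discs are solvable

**Lemma 5.** *A disc is solvable if (i) $q=1$, or (ii) $r=2$ and $\omega=y\,dx$ with $y$ holomorphic and $dy(0)\ne0$.*

**Proof.** (i) Take $B=B_0$ and all stable correlators zero. The fibre through $z$ consists of the points $\zeta z$ with $\zeta^r=1$. Each $B_0(\zeta z,\zeta'z)$ is a constant times $(dz/z)^2$, so $W_g(Z;w)=O(1)(dz/z)^{|Z|}$. Since $q=1$, for $\zeta\ne1$ the form $\omega(\zeta z)-\omega(z)$ is $dz/z$ times a function with a pole. Hence each term of (1) with $|Z|\ge2$ is holomorphic.

(ii) Here (2) is the Eynard–Orantin recursion, whose output is symmetric ([EO, §4]; see also [BS, Theorem 2.1]). For $B=B_0$ this output is a basic solution. ∎

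Case (i) includes all unramified discs. We obtain every other good disc as a limit.

### Passing to a limit

Let $D=\{|z|<\rho\}$, with $x=z^r$ and $\omega$, be a local curve. Let $x_j$ be holomorphic functions converging to $x$ uniformly on $D$. Let $\omega_j$ be meromorphic forms on $D$ converging to $\omega$ uniformly on compact subsets of $D\setminus\{0\}$.

For large $j$, Rouché's theorem shows that $x_j$ maps $\Sigma_j=\{|x_j|<\rho^r/2\}$ properly onto a disc, with degree $r$. Call a fibre *special* if it contains a critical point of $x_j$, a pole of $\omega_j$, or two points with the same value of $\omega_j/dx_j$.

Over any annulus $\varepsilon\le|x|<\rho^r/2$, the $r$ sheets and the functions $\omega_j/dx_j$ on them converge uniformly. So for large $j$ there are no special fibres over that annulus. Special values are discrete, being critical values, images of poles, or zeros of a nonzero meromorphic discriminant. Hence the union $P_j$ of the special fibres is finite and shrinks to $0$. Let $C_j$ be the local curve formed by the full preimages of small discs around the special values.

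**Lemma 6.** *If $C_j$ has a strict solution for all large $j$, then $D$ is solvable.*

**Proof.** On $C_j$ use $B=dz\,dw/(z-w)^2$, where $z$ is the fixed coordinate of $D$. By Proposition 3, recursion (2) gives a strict solution $\omega^j_{g,n}$ built from the forms $\mathcal P\xi_a$. For this $B$, its stable correlators are finite sums of products of forms $dw/(w-p)^k$ with $p\in P_j$ and $k\ge2$. In particular they are rational.

Formula (1) now defines forms $M^j$ and $R^j$ for all $z\in\Sigma_j$. The principal parts of $M^j$ on $P_j$ are rational in $w$ and vanish for $w$ near $P_j$, so they vanish identically. For $w_i\notin P_j$, the only remaining poles of $M^j$ in $z$ lie on fibres containing some $w_i$.

Fix a small $\delta>0$. For large $j$, we have $P_j\subset\{|z|<\delta/2\}$, and every fibre meeting $\{|z|\le\delta\}$ lies in $\{|z|<2\delta\}$. If all $|w_i|\ge2\delta$, then $M^j$ is holomorphic on $|z|\le\delta$. For $|w_0|\ge2\delta$, Cauchy's formula gives
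$$\omega^j_{g,n+1}(w_0,w)=\frac{dw_0}{2\pi i}\oint_{|z|=\delta}\frac{\omega^j_{g,n+1}(z,w)}{w_0-z}=-\frac{dw_0}{2\pi i}\oint_{|z|=\delta}\frac{R^j_{g,n+1}(z;w)}{w_0-z}.\tag{8}$$

We show by induction on $2g-2+n$ that each stable $\omega^j_{g,n}$ converges, locally uniformly on $(\mathbb C^*)^n$, to a finite sum $\omega_{g,n}$ of products of the forms $\xi_a$ of $D$.

On $|z|=\delta$, the points of the fibre converge to the points $\zeta z$, and the denominators in (1) converge to nonvanishing limits. By the induction hypothesis, $R^j_{g,n+1}$ converges uniformly there to the form $R_{g,n+1}$ of $D$. Since $\delta$ is arbitrary, (8) shows that $\omega^j_{g,n+1}$ converges to minus the principal part of $R_{g,n+1}$ at $z=0$.

This limit is symmetric and residue-free, because every $\omega^j_{g,n+1}$ is. The principal part has finitely many terms. Each coefficient is a finite sum of products of the $\xi_a(w_i)$, by induction and the expansion of $B_0$. This completes the induction. Finally, $\omega_{g,n+1}+R_{g,n+1}$ is holomorphic at $0$, so the limit is a basic solution. ∎

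**Lemma 7.** *A disc with $\omega=y\,dx$, $y$ holomorphic and $dy(0)\ne0$ is solvable, for any $r$.*

**Proof.** Shrink $D$ so that $y$ is bounded and injective. Put $x_j=x+\varepsilon_jy$ and $\omega_j=y\,dx_j$, where $\varepsilon_j\to0$ and $-\varepsilon_j$ is a regular value of $dx/dy$. All critical points of $x_j$ are simple, so every disc of $C_j$ is solvable by Lemma 5. All numbers $\iota$ vanish by (7). Apply Lemmas 4 and 6. ∎

**Proposition 8.** *Every good disc is solvable.*

**Proof.** By Lemma 5 we may assume $q\ge2$. Put $X=z^q$ and $N=r/q$, so that $x=X^N$. Write
$$\omega=\big(A(X)+\eta(z)\big)\frac{dX}{X},\qquad \eta=\frac1q\sum_{q\nmid k}c_kz^k .$$
Here $A$ is meromorphic, and $\eta$ is holomorphic with a zero of order $s$. By the definition of $q$,
$$A(\theta X)-A(X)\ \text{ has a pole at }0\text{ whenever }\theta^N=1,\ \theta\ne1.\tag{9}$$

*Step 1: a local coordinate.* Goodness implies that, for some $m\ge1$, the map
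$$u=X/\eta^m:D\to\mathbb P^1$$
is unramified at $0$. There are three cases.

- If $q=ms+1$, then $u$ has a simple zero. This includes $s=1$.
- If $q=ms-1$ and $s\ge2$, then $u$ has a simple pole.
- In case (G2), write $q=ms$. Since $q\nmid s$, we have $q\ge2s>s+1$, so the term $c_{s+1}z^{s+1}$ belongs to $q\eta$. Thus $u=u(0)\big(1-m(c_{s+1}/c_s)z+\cdots\big)$ with $u(0)\ne0,\infty$.

Shrink $D=\{|z|<\rho\}$ so that the following hold:

- $u$ is injective near $\overline D$ and has no zero or pole there other than possibly $0$;
- $|\eta|<1/2$ on $D$;
- on $0<|X|\le2\rho^q$, the function $A$ is holomorphic and the differences in (9) have modulus greater than $2$.

*Step 2: the deformation.* We construct holomorphic functions $\eta_j\to\eta$ and $X_j\to X$, converging uniformly on $D$, with
$$X_j=u\,\pi_j(\eta_j),\qquad \pi_j(Y)=\prod_{i=1}^m(Y-b_i).\tag{10}$$
The $b_i$ are distinct numbers that depend on $j$ and tend to $0$.

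If $u$ is holomorphic, take $\eta_j=\eta$, and take the $b_i$ to be nonzero regular values of $\eta$.

If $u$ has a pole, then $u\eta$ is holomorphic and vanishes at $0$. Choose nonzero $\varepsilon_j\to0$ such that $-\varepsilon_j$ is a regular value of $u\eta$. Take $\eta_j=\eta+\varepsilon_j/u$ and $b_1=0$. Take $b_2,\dots,b_m$ to be nonzero regular values of $\eta_j$. Then
$$X_j=(u\eta+\varepsilon_j)\prod_{i\ge2}(\eta_j-b_i)$$
is holomorphic and nonzero at $z=0$.

In both cases the following properties hold.

**(α)** *On $\{X_j\ne0\}$, the map $(X_j,\eta_j)$ is an injective immersion.* By (10), the injective immersion $1/u=\pi_j(\eta_j)/X_j$ factors through it.

**(β)** *The zeros of $X_j$ are simple. Regard $\eta_j$ as a function of $X_j$ near two distinct zeros. The difference of these two functions vanishes to order at most one at $0$.*

Simplicity follows from the choice of regular values. Suppose $\eta_j$ takes the same value at two distinct zeros. At least one of them is not a zero of $u$, so the common value is some $b_i$. Neither point is then $z=0$, so $u\ne0,\infty$ at both. By (10), $d\eta_j/dX_j=1/(u\,\pi_j'(b_i))$ at these points. The two derivatives differ because $u$ is injective.

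Now set
$$x_j=X_j^N,\qquad \omega_j=\big(A(X_j)+\eta_j\big)\frac{dX_j}{X_j}.$$
These converge as required in Lemma 6. By Lemmas 4 and 6, it remains to show that, for large $j$, all discs of $C_j$ are solvable and all its numbers $\iota$ vanish.

*Step 3: fibres over nonzero values.* Here $\omega_j=y_j\,dx_j$, where $y_j=(A(X_j)+\eta_j)/(Nx_j)$ is holomorphic. At a critical point of $x_j$ we have $dX_j=0$, so $dy_j=d\eta_j/(Nx_j)\ne0$ by (α). Thus each disc is solvable by Lemma 5(i) or Lemma 7.

Two distinct points of such a fibre have distinct values of $y_j$. If their values of $X_j$ agree, this follows from (α). Otherwise their values of $A(X_j)$ differ by more than $2$, while $|\eta_j|<1$. So all $\iota$ vanish by (7).

*Step 4: the fibre over $0$.* By (β), each disc has the coordinate $T=X_j$, in which $x_j=T^N$ and $\omega_j=(A(T)+\eta_j)\,dT/T$. By (9) its invariant $q$ equals $1$, so it is solvable by Lemma 5(i).

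For two different discs $\mu,\nu$, the denominators in $K_{\mu\nu}$ are
$$\frac{A(\theta T)-A(T)+\eta_j^{(\nu)}(\theta T)-\eta_j^{(\mu)}(T)}{T}\,dT,\qquad\theta^N=1,$$
where $\eta_j^{(\mu)}$ denotes $\eta_j$ on the disc $\mu$. None of these has a zero at $T=0$, by (9) when $\theta\ne1$ and by (β) when $\theta=1$. Hence $\iota_{\mu\nu}=0$. ∎

## 6. The criterion is necessary

**Proposition 9.** *Statement (d) of Theorem 1 implies statement (e).*

**Proof.** *Every disc is good.* Fix a disc with $q\ge2$ and write $\omega=h(z)\,dz/z$ on it. Let
$$\beta=\max_{\zeta^r=1,\ \zeta\ne1}\operatorname{ord}_0\big(h(\zeta z)-h(z)\big).$$
Taking $\zeta$ of order $q$ shows that $\beta\ge s\ge1$.

Consider the $r$-th roots of unity $\zeta$ with $h(\zeta z)-h(z)=O(z^\beta)$. They are those with $\zeta^k=1$ whenever $k<\beta$ and $c_k\ne0$. They form a group, whose order $f$ satisfies $f\ge2$ and $f\mid q$. By maximality of $\beta$, every $\zeta\neq1$ in this group has $c_\beta(\zeta^\beta-1)\ne0$. Hence $c_\beta\ne0$ and $\gcd(\beta,f)=1$. We claim that
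$$\beta\le f+1\qquad\text{and}\qquad f\equiv\pm1\pmod\beta.\tag{11}$$

This is clear if $\beta\le2$, so assume $\beta\ge3$. As in [BBCCN], we test the symmetry of $\omega_{0,3}$. When its three arguments lie in our disc, other discs do not contribute to (2). Let $i,j,k\ge1$ with $i+j+k=\beta$. Expanding $B_0$ in (2), the coefficient of $\xi_i\otimes\xi_j\otimes\xi_k$ in $\omega_{0,3}$ is
$$-\frac{\gamma(j)+\gamma(k)}{i\,c_\beta},\qquad \gamma(j)=\sum_{\zeta^f=1,\ \zeta\ne1}\frac{\zeta^j}{\zeta^\beta-1}.$$

Define $\ell(j)\in\{1,\dots,f\}$ by $\beta\,\ell(j)\equiv j\pmod f$. Substitute $\theta=\zeta^\beta$ and use
$$\frac{\theta^\ell}{\theta-1}=1+\theta+\dots+\theta^{\ell-1}+\frac1{\theta-1},\qquad\sum_{\theta^f=1,\ \theta\neq 1}\frac1{\theta-1}=-\frac{f-1}2 .$$
This gives $\gamma(j)=\frac{f+1}2-\ell(j)$. Also $\ell(\beta-1)=f+1-\ell(1)$, so $\gamma(\beta-1)=-\gamma(1)$.

By symmetry, for each triple there is a number $\lambda$ with
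$$\gamma(j)+\gamma(k)=\lambda i,\qquad \gamma(i)+\gamma(k)=\lambda j,\qquad \gamma(i)+\gamma(j)=\lambda k .$$
Thus $\gamma(i)=\lambda(\beta/2-i)$, and likewise for $j$ and $k$. All the triples $(1,j,\beta-1-j)$ have the same $\lambda=\gamma(1)/(\beta/2-1)$. So $\gamma(j)=\lambda(\beta/2-j)$ for $1\le j\le\beta-2$. The identity $\gamma(\beta-1)=-\gamma(1)$ extends this to $j=\beta-1$.

Therefore $\ell(1),\dots,\ell(\beta-1)$ is an arithmetic progression in $\{1,\dots,f\}$. Its difference $\delta$ is congruent to $\ell(1)\not\equiv0$ modulo $f$. So $\delta\ne0$, which gives $\beta-1\le f$. Moreover $\delta$ equals $\ell(1)$ or $\ell(1)-f$. In these two cases the equation
$$\ell(1)+(\beta-2)\delta=f+1-\ell(1)$$
becomes $\beta\,\ell(1)=f+1$ or $\beta\,(f-\ell(1))=f-1$. This proves (11).

If $s=\beta$, all $q$-th roots of unity lie in the group. Then $f=q$, and (11) gives (G1).

If $s<\beta$, then $f\mid s$ because $c_s\neq0$. Thus $f\le s<\beta\le f+1$, which forces $s=f$ and $\beta=s+1$. Since $f\ge2$, $f\mid q$ and $c_\beta\ne0$, this is (G2).

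*The bound on $\iota$.* In genus $0$, all blocks $Z_i$ in the definition of $W_0$ are single points. Suppose none of the $w_i$ lies in the disc of $z$. Each term of $R_{0,3}(z;w)$ then contains a factor $B_0(z,w_i)=0$, so $\omega_{0,3}(z,w)=0$ by (2). Each term of $R_{0,4}(z;w)$ contains $B_0(z,w_i)$ or $\omega_{0,3}(z,w_i,w_j)$, so $\omega_{0,4}(z,w)=0$ as well. By the assumed symmetry, $\omega_{0,3}$ and $\omega_{0,4}$ vanish whenever any one argument is alone in its disc.

Now take $z,w_1\in D_\mu$ and $w_2\in D_\nu$ with $\nu\sim\mu$. Formula (1) reduces to
$$M_{0,3}(z;w_1,w_2)=B_0(z,w_1)\;K_{\mu\nu}\big(B_0(\cdot,w_2)\big)(z).$$
If also $w_3\in D_\kappa$, with $\kappa\sim\mu$ and $\kappa\neq\nu$, it gives
$$M_{0,4}(z;w_1,w_2,w_3)=B_0(z,w_1)\;K_{\mu\nu}\big(B_0(\cdot,w_2)\big)(z)\;K_{\mu\kappa}\big(B_0(\cdot,w_3)\big)(z).$$
By (2), both forms have at most simple poles at $p_\mu$. Expanding in the $w_i$ shows that every $K_{\mu\nu}\xi^a$, and every product $K_{\mu\nu}\xi^a\cdot K_{\mu\kappa}\xi^b$, has at most a simple pole. Hence each $\iota_{\mu\nu}\le1$, and for fixed $\mu$ at most one of them is nonzero. ∎

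## 7. Conclusion of the proofs

**Proof of Theorem 1.** Proposition 8 and Lemma 4 give (e)⇒(a). Proposition 3 gives (a)⇒(b) and (a)⇒(c). The implications (b)⇒(a) and (c)⇒(d) are trivial. Proposition 9 gives (d)⇒(e).

If all $\iota_{\mu\nu}$ vanish, the basic solution is strict by Lemma 4. If some $\iota_{\mu\nu}\neq0$, the formula for $M_{0,3}$ at the end of Section 6 shows that it is not strict. Proposition 3(ii) transfers both conclusions to all solutions. ∎

**Proof of Corollary 2.** An unramified disc is good and parametrises a smooth branch. If $r\ge2$, holomorphy of $y$ gives $q=r$ and $s>r$. Then (G2) is impossible, and (G1) means $s=r+1$, that is, $dy(0)\ne0$. So a disc is good exactly when $(x,y)$ is an immersion at its centre. Since $(x,y)$ is injective on the disc, this means that its branch is smooth.

Let $D_\nu$ be a smooth branch, with Weierstrass polynomial $U(x,Y)=\prod_{z'}(Y-y(z'))$. The form $dx/\partial_YU$ is holomorphic and nonvanishing on this branch. By Weierstrass division, the germs of holomorphic forms on it are
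$$\alpha=\frac{S(x,y)\,dx}{\partial_YU(x,y)},$$
with $S$ holomorphic in $x$ and polynomial of degree less than $r_\nu$ in $y$. Lagrange interpolation gives
$$K_{\mu\nu}\alpha(z)=-\frac{S(x(z),y(z))}{U(x(z),y(z))}.$$
The pole order is largest for $S=1$. Thus $\iota_{\mu\nu}=\operatorname{ord}_{p_\mu}U(x,y)$, which is the intersection multiplicity of the two branches.

Condition (e) therefore says that all branches are smooth and each meets at most one other branch, transversally. All $\iota_{\mu\nu}$ vanish exactly when the branches are disjoint. ∎

## References

[ABDKS] A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Blobbed topological recursion and KP integrability*, arXiv:2505.03545.

[BBCCN] G. Borot, V. Bouchard, N. K. Chidambaram, T. Creutzig, D. Noshchenko, *Higher Airy structures, W algebras and topological recursion*, Mem. Amer. Math. Soc. 296 (2024), arXiv:1812.08738.

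[BBCKS] G. Borot, V. Bouchard, N. K. Chidambaram, R. Kramer, S. Shadrin, *Taking limits in topological recursion*, J. London Math. Soc. (2025), arXiv:2309.01654.

[BBD] G. Borot, V. Bouchard, S. S. Datta, *Partial Airy ideals and coloured blobbed topological recursion*, arXiv:2610.33232.

[BE] V. Bouchard, B. Eynard, *Think globally, compute locally*, JHEP (2013), arXiv:1211.2302.

[BEO] G. Borot, B. Eynard, N. Orantin, *Abstract loop equations, topological recursion and new applications*, Commun. Number Theory Phys. 9 (2015).

[BHLMR] V. Bouchard, J. Hutchinson, P. Loliencar, M. Meiers, M. Rupert, *A generalized topological recursion for arbitrary ramification*, Ann. Henri Poincaré 15 (2014).

[BKS] G. Borot, R. Kramer, Y. Schüler, *Higher Airy structures and topological recursion for singular spectral curves*, Ann. Inst. Henri Poincaré D 11 (2024), 1–146, arXiv:2010.03512.

[BS] G. Borot, S. Shadrin, *Blobbed topological recursion: properties and applications*, Math. Proc. Cambridge Philos. Soc. 162 (2017), arXiv:1502.00981.

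[EO] B. Eynard, N. Orantin, *Invariants of algebraic curves and topological expansion*, Commun. Number Theory Phys. 1 (2007).

[KS] M. Kontsevich, Y. Soibelman, *Airy structures and symplectic geometry of topological recursion*, arXiv:1701.09137.
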